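\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\tr}{tr}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Rlin}{R^{(\mathrm{lin})}}
\newcommand{\Rcw}{R^{(\mathrm{cw})}}

\begin{document}
\title{Asymptotic Bounds for Binary Locally Recoverable Codes without Linearity or Disjointness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a locally recoverable (LRC) code, each symbol is a function of $r$ other symbols. The known asymptotic improvements of the shortening bound for binary LRC codes assume linear recovery functions, and they are strongest when the repair groups are disjoint. We prove three bounds that need neither assumption. The first is explicit and, together with shortening, improves the asymptotic bounds of Agarwal, Barg, Hu, Mazumdar, and Tamo at every relative distance, including their bound for disjoint groups. Its proof shows that on the pure-state channel, disjoint parity checks are the worst case among all systems of recovery functions. The second bound shows that for every locality and every relative distance, the rate stays below the exact asymptotic value of Delsarte's bound by a constant factor. The third extends Roth's Bassalygo--Elias bound to nonlinear codes and determines the order of the loss in rate at small distance.
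\end{abstract}

\section{Introduction}

This paper is about the largest rate of a long binary code that has a given relative distance and allows every symbol to be repaired from a few other symbols. Such codes were introduced in \cite{Gop} for use in distributed storage. We write $[n]=\{1,\dots,n\}$ and denote by $x_I$ the restriction of a vector $x$ to a set $I$ of coordinates. Logarithms are to the base $2$, and $h$ is the binary entropy function.

\begin{definition}
A code $\cC\subset\{0,1\}^n$ is an \emph{LRC code with locality $r\ge1$} if for every $i\in[n]$ there are a set $T_i\subset[n]\setminus\{i\}$ of size $r$ and a \emph{recovery function} $\phi_i:\{0,1\}^r\to\{0,1\}$ such that $x_i=\phi_i(x_{T_i})$ for all $x\in\cC$. The set $\cR_i=T_i\cup\{i\}$ is the \emph{repair group} of $i$. The groups are \emph{disjoint} if the distinct sets $\cR_i$ partition $[n]$.
\end{definition}

Throughout, $w=r+1$. Subcodes and translates of an LRC code are again LRC codes. For $0<\delta<1/2$, let $R(r,\delta)$ be the largest asymptotic rate of codes with locality $r$ and distance at least $\delta n$. Let $\Rlin(r,\delta)$ be the same quantity for linear codes, whose recovery functions can always be taken linear \cite[Lemma~10]{ABHMT}.

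The Gilbert--Varshamov bound of \cite{CM,TBF} states that $\Rlin(r,\delta)\ge R_0(r,\delta)$, where
\begin{equation}\label{eq:R0}
R_0(r,\omega)=\sup_{0<p\le1/2}\Big\{1+\omega\log p+(1-\omega)\log(1-p)-\frac1w\log\big(1+(1-2p)^w\big)\Big\}.
\end{equation}
In the other direction, Cadambe and Mazumdar \cite{CM} proved that
\begin{equation}\label{eq:CM}
R(r,\delta)\le\inf_{0\le s\le1-2\delta}\Big\{\frac{sr}{r+1}+(1-s)R_{\rm opt}\Big(\frac\delta{1-s}\Big)\Big\},
\end{equation}
where $R_{\rm opt}$ is any upper bound for unrestricted codes.

Agarwal, Barg, Hu, Mazumdar, and Tamo observed that shortening preserves locality, so $R_{\rm opt}$ in \eqref{eq:CM} may be any upper bound on $R(r,\cdot)$ \cite[Theorem~13 and Remark~3]{ABHMT}. Their main asymptotic result \cite[Theorem~11]{ABHMT} is that for linear codes one may take
\begin{equation}\label{eq:ABHMT}
R_{\rm opt}(\delta)=h(\tau)-\frac{\log e}{8w^2}\Big(\frac{\tau^w}2\Big)^{w+1},\qquad \tau=\frac12-\sqrt{\delta(1-\delta)}.
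\end{equation}
They obtained a better bound for linear codes with disjoint groups \cite[Theorem~17]{ABHMT}. Both results count the vertices in a ball of a coset graph, following \cite{FT,IS}. The count was recently sharpened in \cite{SY}.

Building on the sphere-packing bound of \cite{WZL}, Roth \cite[Theorem~2]{Roth} showed that codes with linear recovery functions and disjoint groups have rate at most
\begin{equation}\label{eq:Roth}
\min_{\delta/2\le\omega\le1/2}\{R_0(r,\omega)+R_{\rm opt}(\delta,\omega)\},
\end{equation}
where $R_{\rm opt}(\delta,\omega)$ is any upper bound for codes of constant weight $\omega n$. He also gave weaker bounds for overlapping groups, again with linear recovery functions. For recent work on linear programs for LRC codes we refer to \cite{LWX}.

The bounds of \cite{MRRW} for unrestricted codes were improved in 2026 \cite{OpenAI,AG}. Alrabiah and Guruswami \cite{AG} derive a bound from each channel with binary input and quantum output. Salmon \cite{Salmon} proved that the infimum $J(\delta)$ of these bounds is the exact asymptotic value of Delsarte's linear program. To our knowledge, \eqref{eq:CM} with $R_{\rm opt}=J$ is the best known bound on $R(r,\delta)$.

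We improve this bound for all $r$ and $\delta$, working in the framework of \cite{AG}. That framework involves two quantities: the bit error rate of a certain decoder and the mutual information across the channel. For linear codes with checks of weight $3$, it was shown in \cite{AG} that one check per coordinate lowers the bit error rate, and we use this idea. We add two ingredients. A chain rule in random order shows that overlapping groups lower the mutual information at least as much as disjoint groups do. A rearrangement inequality for noncommuting matrices then shows that, on the pure-state channel, parity is the worst recovery function for both quantities. In a separate argument we extend the Bassalygo--Elias step behind \eqref{eq:Roth} to nonlinear codes.

Section~\ref{sec:results} states the bounds and compares them with earlier ones. Section~\ref{sec:channels} reduces the problem to a single repair group and treats general channels. The extremal property of parity is proved in Section~\ref{sec:parity}, and the Bassalygo--Elias bound in Section~\ref{sec:BE}.

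\section{New Asymptotic Bounds on LRC Codes}\label{sec:results}

\subsection{An Explicit Bound}

For $0<u<1/2$ put $P_j=u^j(1-u)^{w-j}+u^{w-j}(1-u)^j$, and define
\begin{equation}\label{eq:Phi}
\delta_r(u)=\frac12\Big(1-\sum_{j=0}^r\binom rj\sqrt{P_jP_{j+1}}\Big),\qquad
\Phi_r(u)=-\frac1w\sum_{j=0}^r\binom rjP_j\log P_j .
\end{equation}
As $u$ runs from $0$ to $1/2$, the point $(\delta_r(u),\Phi_r(u))$ moves from $(1/2,0)$ to $(0,r/w)$. The main result of the paper is the following.

\begin{theorem}[Arbitrary LRC codes]\label{thm:main}
Let $r\ge1$ and $0<u<1/2$. If $\delta>\delta_r(u)$, then $R(r,\delta)\le\Phi_r(u)$.
\end{theorem}

For example, for $r=2$ and $u(1-u)=1/12$ we have $\delta_2(u)=1/6$ and $\Phi_2(u)=\frac23-\frac16\log3$. Shortening then gives
\[
R(2,\delta)\le\tfrac23-\delta\log3,\qquad 0<\delta\le\tfrac16 .
\]

To compare Theorem~\ref{thm:main} with \cite{ABHMT}, let $\tau$ be as in \eqref{eq:ABHMT}. Consider distributions on the cosets of the repetition code of length $w$ whose mean coset weight is at most $w\tau$, and let $w\beta(r,\delta)$ be the largest entropy of such a distribution. Then $\beta(r,\delta)$ is the growth rate of the ball of radius $\tau n$ in the coset graph associated with a direct sum of single parity check codes. It is the bound that \cite[Theorem~17]{ABHMT} obtains for linear codes with disjoint groups. The ball estimates of \cite{IS,SY}, and hence \eqref{eq:ABHMT}, apply to this direct sum, so none of them is smaller than $\beta(r,\delta)$.

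Now take $u=\tau$. With $a=u^j(1-u)^{r-j}$ and $a'=u^{r-j}(1-u)^j$ we have
\[
P_jP_{j+1}=u(1-u)(a+a')^2+(1-2u)^2aa' .
\]
Therefore $1-2\delta_r(\tau)>2\sqrt{\tau(1-\tau)}=1-2\delta$, and Theorem~\ref{thm:main} applies. Moreover, $w\Phi_r(\tau)$ is the entropy of the coset of a vector with independent Bernoulli$(\tau)$ entries. This coset is not uniformly distributed and its mean weight is strictly less than $w\tau$, so its entropy is not the maximum. Hence
\begin{equation}\label{eq:beats}
R(r,\delta)\le\Phi_r(\tau)<\beta(r,\delta)\qquad\text{for all }r\ge1,\ 0<\delta<1/2 .
\end{equation}

\subsection{A Gap to the Delsarte Bound}

For large $r$, Theorem~\ref{thm:main} approaches the first bound of \cite{MRRW}, which is larger than $J(\delta)$. The next result improves on $J(\delta)$ for every $r$.

A \emph{channel} $W$ is a pair $(\rho_0,\rho_1)$ of density matrices of the same finite order. On input $b$ it outputs a system in the state $\rho_b$. More generally, let $U$ be a random bit and let $B$ be any quantum system. Denote by $A_b$ the state of $B$ given $U=b$, multiplied by $\Pr(U=b)$, and put $\sigma=A_0+A_1$. The \emph{pretty good measurement} has the operators $\sigma^{-1/2}A_b\sigma^{-1/2}$, with inverses taken on the support of $\sigma$. Its error probability is
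\begin{equation}\label{eq:e}
e(U|B)=2\tr\big(A_0\sigma^{-1/2}A_1\sigma^{-1/2}\big).
\end{equation}
If $\Pr(U=1)=\omega$ and $B$ is the output of $W$ on input $U$, we write $e(\omega,W)=e(U|B)$ and $\chi(\omega,W)=I(U;B)$. Define
\[
J(\delta,\omega)=\inf\{\chi(\omega,W):e(\omega,W)<\delta\}.
\]
Then $J(\delta,1/2)=J(\delta)$; see \cite[Theorem~1]{AG} and \cite[Theorem~1.1 and Remark~1.2]{Salmon}. For general $\omega$, channels with pure outputs give the constant-weight bound of \cite{MRRW}.

Let $\Rcw(r,\delta,\omega)$ be the largest asymptotic rate of codes with locality $r$ and distance at least $\delta n$ in which all words have weight $\omega n+o(n)$. By the Johnson bound it vanishes when $\delta>2\omega(1-\omega)$.

\begin{theorem}\label{thm:gap}
Let $0<\omega\le1/2$ and $0<\delta<2\omega(1-\omega)$. Put $\kappa_0=1-\frac\delta{2\omega(1-\omega)}$ and $c=4\delta^2(\kappa_0/4)^{2r}$. Then
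\[
\Rcw(r,\delta,\omega)\le(1-c)J(\delta,\omega).
\]
In particular, for all $r\ge1$ and $0<\delta<1/2$,
\begin{equation}\label{eq:gap}
R(r,\delta)\le\Big(1-4\delta^2\Big(\frac{1-2\delta}4\Big)^{2r}\Big)J(\delta).
\end{equation}
\end{theorem}

Since $J(1/2-\varepsilon)=o(\varepsilon)$, the infimum in \eqref{eq:CM} with $R_{\rm opt}=J$ is attained at a point where $\delta/(1-s)<1/2$, and $J$ is positive there. Substituting \eqref{eq:gap} for $J$ thus gives a strictly smaller bound for every $r$ and $\delta$. For linear codes, Theorem~\ref{thm:lin} below gives a sharper estimate for each symmetric channel.

\subsection{A Bound for Small Distance}

For $t=0,1,\dots,w$ define, with the convention $0^0=1$,
\[
E_t(\omega)=\sup_{0<p\le1/2}\Big\{1+\omega\log\frac p{1-p}+\frac{2t\log(1-p)-2\log(1+(1-2p)^t)}{w+t}\Big\},
\]
and let $E(r,\omega)=\max_tE_t(\omega)$. Note that $E_w(\omega)=R_0(r,\omega)$.

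\begin{theorem}\label{thm:BE}
For $0<\omega\le1/2$ we have
\begin{equation}\label{eq:BE}
R(r,\delta)\le E(r,\omega)+\Rcw(r,\delta,\omega).
\end{equation}
Here $E(r,\omega)=R_0(r,\omega)$ whenever $R_0(r,\omega)\ge\frac{2r-1}{2r+1}$. For codes with disjoint groups, linear or not, $E(r,\omega)$ can be replaced by $R_0(r,\omega)$ for every $\omega$.
\end{theorem}

Thus \eqref{eq:Roth} holds without the linearity assumption, and Theorem~\ref{thm:gap} lowers its second term below $J(\delta,\omega)$ whenever the latter is positive. Letting $\omega$ increase to $\omega_\delta=(1-\sqrt{1-2\delta})/2$ in \eqref{eq:BE}, we obtain $R(r,\delta)\le E(r,\omega_\delta)$. Since $R_0(r,\omega)=\frac rw-\frac\omega2\log\frac1\omega+O(\omega)$, this and the Gilbert--Varshamov bound give, for fixed $r$ and $\delta\to0$,
\[
\Big(\frac14-o(1)\Big)\delta\log\frac1\delta\le\frac r{r+1}-R(r,\delta)\le\Big(\frac12+o(1)\Big)\delta\log\frac1\delta .
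\]
The bound \eqref{eq:CM} with $R_{\rm opt}=J$ gives only a loss linear in $\delta$.

\begin{table}[ht]
\centering
\caption{Upper bounds on $R(r,\delta)$, rounded to three decimals}\label{tab}
\begin{tabular}{|c|l|c|c|c|c|c|c|}\hline
$r$&$\delta$&0.05&0.15&0.25&0.30&0.35&0.40\\\hline
2&Bound \eqref{eq:CM}&0.593&0.447&0.300&0.227&0.154&0.081\\
 &New&0.568&0.429&0.273&0.200&0.132&0.071\\\hline
3&Bound \eqref{eq:CM}&0.665&0.496&0.327&0.243&0.158&0.081\\
 &New&0.644&0.491&0.319&0.232&0.151&0.080\\\hline
\end{tabular}
\end{table}

Table~\ref{tab} gives some values. The new entries for $\delta=0.05$ are $E(r,\omega_\delta)$, and the others come from Theorem~\ref{thm:main} with shortening. In \eqref{eq:CM} we used the bound of \cite{MRRW}, which is close to $J$ in the relevant range; at $\delta=0.35$ the two equal $0.1581$ and $0.1575$. For $r=3$ and $\delta=0.3$ the new value is also below the value $0.2391$ that \cite{Roth} obtains for linear recovery functions and disjoint groups.

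\begin{remark}
Two natural statements remain unproved. We do not know whether Theorem~\ref{thm:lin} holds for nonlinear codes and all symmetric channels; Theorem~\ref{thm:main} is the case of pure states. We also do not know whether $E$ can be replaced by $R_0$ in \eqref{eq:BE} for all $\omega$. At intermediate distances the bounds of \cite{Roth} for disjoint groups can therefore be smaller than our general bounds, for instance $0.4781$ for $r=3$ and $\delta=0.15$.
\end{remark}

\section{Classical-Quantum Channels and Locality}\label{sec:channels}

\subsection{Preliminaries}

We write $H(A)=-\tr A\log A$ for a positive semidefinite matrix $A$, and $H(B)$ for the entropy of the state of a system $B$. Conditional entropy is concave in the state, and further conditioning does not increase it \cite{LR}.

The error \eqref{eq:e} does not decrease when a quantum operation, such as a measurement or a partial trace, is applied to $B$ \cite{Petz,AG}. Applying this to the removal of a classical label shows that $e(U|B)$ is concave in $(A_0,A_1)$. We also use the concavity of $\sigma\mapsto\tr(O\sqrt\sigma\,O\sqrt\sigma)$ for a fixed Hermitian matrix $O$ \cite{Lieb}.

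A word $x\in\{0,1\}^n$ sent through $W$ produces systems $B^n=B_1\dots B_n$ in the state $\rho_x=\rho_{x_1}\otimes\dots\otimes\rho_{x_n}$. We need a strong converse stated in terms of the mutual information of the code itself.

\begin{theorem}[{\cite[Sec.~5.2]{BDR}}]\label{thm:BDR}
Let $X$ be uniform on $\cC\subset\{0,1\}^n$. Suppose that a measurement $\{\Pi_x\}$ satisfies $\tr(\rho_x\Pi_x)\ge\alpha>0$ for all $x\in\cC$. Then $\log|\cC|\le I(X;B^n)+O(\sqrt n)$, where the constant depends only on $\alpha$ and the order of $\rho_0,\rho_1$.
\end{theorem}

The next lemma is the argument of \cite{AG}, with Theorem~\ref{thm:BDR} in place of the usual strong converse.

\begin{lemma}\label{lem:PGM}
Fix $W$ and $p<\delta$. Let $X$ be uniform on a code $\cC$ of distance at least $\delta n$, and suppose that $\sum_ie(X_i|B^n)\le pn$. Then there is a subcode $\cC'\subset\cC$ such that $\log|\cC|\le I(X';B^n)+O(\sqrt n)$, where the input $X'$ is uniform on $\cC'$.
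\end{lemma}
\begin{IEEEproof}
Let $\sigma$ be the average of $\rho_x$ over $\cC$. Let $\hat X\in\cC$ be the outcome of the measurement $\Pi_x=|\cC|^{-1}\sigma^{-1/2}\rho_x\sigma^{-1/2}$. Summing $\Pi_x$ over the codewords with $x_i=b$ gives the pretty good measurement for $X_i$. Hence
\[
\delta n\Pr(\hat X\ne X)\le\E\,d(X,\hat X)=\sum_ie(X_i|B^n)\le pn .
\]
So the average of $\tr(\rho_x\Pi_x)$ is at least $2\alpha$, where $\alpha=(1-p/\delta)/2$. The set $\cC'$ of codewords with $\tr(\rho_x\Pi_x)\ge\alpha$ has size at least $\alpha|\cC|$, and Theorem~\ref{thm:BDR} applies to it.
\end{IEEEproof}

\subsection{Reduction to One Repair Group}

A channel is \emph{symmetric} if conjugation by some unitary matrix exchanges $\rho_0$ and $\rho_1$. In this case $H(\rho_0)=H(\rho_1)$, and we write $\chi(W)=\chi(1/2,W)$.

A \emph{local ensemble} is a pair $(\mu,\phi)$ of a distribution and a Boolean function on $\{0,1\}^r$. We draw $U=(U_1,\dots,U_r)$ from $\mu$, put $U_0=\phi(U)$, and send all $w$ bits through $W$. The outputs are denoted by $B_0$ and $B_T=B_1\dots B_r$. In the \emph{parity ensemble}, $\mu$ is uniform and $\phi$ is the sum of all $r$ bits modulo $2$.

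\begin{proposition}\label{prop:local}
Let $W$ be symmetric, and let $\cC$ be an LRC code with locality $r$ and distance at least $\delta n$. Suppose that for every recovery function $\phi$ of $\cC$ and every $\mu$, the ensemble $(\mu,\phi)$ satisfies
\begin{equation}\label{eq:local}
e(U_0|B_0B_T)\le p,\qquad H(B_0|B_T)-H(\rho_0)\le\iota .
\end{equation}
If $p<\delta$, then
\[
\frac1n\log|\cC|\le\frac{r\chi(W)+\iota}{r+1}+O(n^{-1/2}).
\]
\end{proposition}
\begin{IEEEproof}
By data processing, $e(X_i|B^n)\le e(X_i|B_iB_{T_i})\le p$. So by Lemma~\ref{lem:PGM} it is enough to bound $I(X';B^n)=H(B^n)-nH(\rho_0)$ for an arbitrary random codeword $X'$.

Order $[n]$ uniformly at random, and let $V_i$ be the set of coordinates that precede $i$. For each order we have $H(B^n)=\sum_iH(B_i|B_{V_i})$. With probability $1/w$, the coordinate $i$ is the last element of $\cR_i$, and then
\[
H(B_i|B_{V_i})\le H(B_i|B_{T_i})\le H(\rho_0)+\iota .
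\]
In all other cases we use $H(B_i|B_{V_i})\le H(B_i)\le H(\rho_0)+\chi(W)$, where the last step follows from concavity and symmetry. Averaging over the order completes the proof.
\end{IEEEproof}

The proof does not depend on how the repair groups intersect. The chain rule in random order is familiar from Radhakrishnan's proof of Br\'egman's theorem \cite{Rad}, and random orders were applied to LRC codes in \cite{TBF}. The capacity of LRC codes on classical channels was studied in \cite{Maz}.

\subsection{Linear Recovery Functions}

Let $e_r(W)=e(U_0|B_0B_T)$ and $\chi_r(W)=\frac1wI(U;B_0B_T)$, both evaluated for the parity ensemble. These are the bit error rate and the information per symbol of a direct sum of single parity check codes of length $w$.

\begin{theorem}[Linear LRC codes]\label{thm:lin}
If $W$ is symmetric and $\delta>e_r(W)$, then $\Rlin(r,\delta)\le\chi_r(W)$.
\end{theorem}
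\begin{IEEEproof}
Let $(\mu,\phi)$ be a local ensemble with linear $\phi$. For each bit on which $\phi$ does not depend, discard its output and substitute the fixed state $\rho_0$. This does not decrease either left-hand side in \eqref{eq:local}. The result is an ensemble in which these bits equal $0$, so we may assume that $\phi$ is the sum of all $r$ bits.

Both left-hand sides are concave in $\mu$. They do not change when $\mu$ is translated by a vector $v$, because this amounts to applying the exchanging unitary in the positions where $(v,\phi(v))$ has a one, and possibly relabeling $U_0$. Hence both are largest for uniform $\mu$. For uniform $\mu$ the systems $B_1,\dots,B_r$ are independent, so $r\chi(W)+H(B_0|B_T)-H(\rho_0)=w\chi_r(W)$. Now apply Proposition~\ref{prop:local}.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:gap}}

The next lemma allows any channel and any recovery functions.

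\begin{lemma}\label{lem:side}
Let $W$ be a channel and let $0<\omega<1$. Suppose that $\kappa=1-\frac{e(\omega,W)}{2\omega(1-\omega)}$ is positive. Then for any random codeword $X$ of a code with locality $r$, and any $i$,
\[
e(X_i|B^n)\le\frac{e(X_i|B_i)}{1+2(\kappa/2)^{2r}e(X_i|B_i)} .
\]
\end{lemma}
\begin{IEEEproof}
We first construct an unbiased estimate of $X_i$ from $B_{T_i}$. To each $B_j$ with $j\in T_i$, apply the pretty good measurement of $W$ for the prior $\omega$, and call the outcome $Z_j\in\{0,1\}$. By \eqref{eq:e}, the probability that $Z_j=1$ is $a=\frac{e(\omega,W)}{2(1-\omega)}$ if $X_j=0$, and it is $1-\frac{e(\omega,W)}{2\omega}=a+\kappa$ if $X_j=1$. Given $X$, the variables $\xi_j=(Z_j-a)/\kappa$ are thus independent with means $X_j$, and $|\xi_j|+|1-\xi_j|\le2/\kappa$. Put
\[
Y=\sum_{v\in\{0,1\}^{T_i}}\phi_i(v)\prod_{j\in T_i}\xi_j^{v_j}(1-\xi_j)^{1-v_j}.
\]
Then $\E(Y|X)=X_i$ and $|Y-\frac12|\le\frac12(2/\kappa)^r$. Hence $\E(Y-X_i)^2\le V$, where $V=\frac14(2/\kappa)^{2r}$.

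We now combine $Y$ with $B_i$. Completing the square shows that for any bit $U$ and any system $B$,
\begin{equation}\label{eq:var}
\tfrac12e(U|B)=\min_{O=O^*}\big\{\tr A_1-2\tr(A_1O)+\tr(O\sqrt\sigma\,O\sqrt\sigma)\big\}.
\end{equation}
Let $A_1$, $\sigma$, and a minimizer $O$ refer to the pair $(X_i,B_i)$. For the pair $(X_i,B_iY)$ the corresponding matrices are block diagonal. Their blocks $A_{1,y}$ and $\sigma_y$ are indexed by the values $y$ of $Y$ and satisfy
\[
\sum_y\sigma_y=\sigma,\qquad\sum_yA_{1,y}=\sum_yyA_{1,y}=\sum_yy\sigma_y=A_1,\qquad\sum_yy^2\tr\sigma_y\le\tr A_1+V .
\]
By concavity and homogeneity, $\sum_y\tr(O\sqrt{\sigma_y}\,O\sqrt{\sigma_y})\le\tr(O\sqrt\sigma\,O\sqrt\sigma)$. Substitute into \eqref{eq:var} the matrix with blocks $\lambda O+(1-\lambda)yI$ and expand. This gives
\[
\tfrac12e(X_i|B_iY)\le\tfrac12\lambda^2e(X_i|B_i)+(1-\lambda)^2V .
\]
It remains to minimize over $\lambda$ and to use $e(X_i|B^n)\le e(X_i|B_iY)$.
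\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:gap}]
Let $e(\omega,W)<\delta$. Let $W'$ act as $W$ with probability $1-c$ and output an erasure symbol with probability $c$. Then
\[
\chi(\omega,W')=(1-c)\chi(\omega,W),\qquad e':=e(\omega,W')=(1-c)e(\omega,W)+2c\omega(1-\omega)<\delta+c/2 .
\]
The parameter $\kappa$ of $W'$ is at least $(1-c)\kappa_0\ge\kappa_0/2$, so $2(\kappa/2)^{2r}\ge c/(2\delta^2)$. The function $g(z)=z/(1+cz/(2\delta^2))$ is concave and increasing. Also $g(e')<\delta$, because
\[
\frac1{g(\delta+c/2)}=\frac1{\delta+c/2}+\frac c{2\delta^2}\ge\frac1\delta .
\]

Let $\cC$ be a code as in the definition of $\Rcw(r,\delta,\omega)$, and send a uniform codeword $X$ through $W'$. The numbers $\omega_i=\Pr(X_i=1)$ have average $\omega+o(1)$. Lemma~\ref{lem:side} and Jensen's inequality give
\[
\frac1n\sum_ie(X_i|B^n)\le\frac1n\sum_ig\big(e(\omega_i,W')\big)\le g(e')+o(1).
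\]
So Lemma~\ref{lem:PGM} applies for large $n$. The words of $\cC'$ also have weight $\omega n+o(n)$. By subadditivity of entropy and concavity of $\chi(\cdot,W')$, we get $I(X';B^n)\le n\chi(\omega,W')+o(n)$. Taking the infimum over $W$ proves the first claim.

Every code has a translate in which at least half of the words have weight within $\sqrt n$ of $n/2$. Hence $R(r,\delta)=\Rcw(r,\delta,1/2)$, and \eqref{eq:gap} follows.
\end{IEEEproof}

\section{Parity Is the Extremal Recovery Function}\label{sec:parity}

Fix $0<u<1/2$. The \emph{pure-state channel} maps a bit $b$ to the projector onto the unit vector $(\sqrt{1-u},(-1)^b\sqrt u)$. It is symmetric, with $H(\rho_0)=0$ and $\chi(W)=h(u)$. Theorem~\ref{thm:main} follows at once from Proposition~\ref{prop:local} and the next statement.

\begin{proposition}\label{prop:parity}
On the pure-state channel, every local ensemble $(\mu,\phi)$ satisfies
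\[
e(U_0|B_0B_T)\le\delta_r(u),\qquad H(B_0|B_T)\le w\Phi_r(u)-rh(u).
\]
Both inequalities are equalities for the parity ensemble.
\end{proposition}

The symmetry used in Theorem~\ref{thm:lin} is not available for nonlinear $\phi$. Instead we express both quantities through two matrices, and deform these matrices until they commute.

\subsection{Gram Matrices}

In this section matrices are indexed by $\{0,1\}^r$, and inequalities between matrices refer to the positive semidefinite order. Let $M$ and $D$ be the diagonal matrices with entries $\mu(x)$ and $(-1)^{\phi(x)}$. Let $G$ have the entries $(1-2u)^{d(x,y)}$, and let $G'=DGD$. Put
\begin{gather}
A=M^{1/2}GM^{1/2},\qquad A'=M^{1/2}G'M^{1/2}=DAD,\label{eq:A}\\
\Gamma=(1-u)A+uA',\qquad\Gamma'=uA+(1-u)A'.\label{eq:Gamma}
\end{gather}
The two output vectors of the channel have inner product $1-2u$. So $A$ is the Gram matrix of the vectors on $B_T$, each multiplied by $\sqrt{\mu(x)}$. Adjoining $B_0$ multiplies the entry $(x,y)$ by $1-2u$ exactly when $\phi(x)\ne\phi(y)$. Thus the Gram matrix for $B_0B_T$ is $\Gamma$.

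Let $V$ be the matrix whose columns are the weighted vectors on $B_0B_T$. The average state is $\sigma=VV^*$, while $\Gamma=V^*V$ and $V^*\sigma^{-1/2}V=\sqrt\Gamma$. By \eqref{eq:e}, the error $e(U_0|B_0B_T)$ is the sum of $(\sqrt\Gamma)_{xy}^2$ over the ordered pairs with $\phi(x)\ne\phi(y)$. Since $\tr\Gamma=1$, $\Gamma'=D\Gamma D$, and $H(A')=H(A)$, we obtain
\begin{align}
1-2e(U_0|B_0B_T)&=F_1(A,A'):=\tr\big(\sqrt\Gamma\sqrt{\Gamma'}\big),\label{eq:F1}\\
-H(B_0|B_T)&=F_2(A,A'):=(1-u)H(A)+uH(A')-H(\Gamma).\label{eq:F2}
\end{align}
Both expressions are continuous in $\mu$, so we may assume that $M$ is positive definite. Through \eqref{eq:Gamma}, we regard $F_1$ and $F_2$ as functions of an arbitrary pair of real positive definite matrices.

The eigenvectors of $G$ are the characters of $\{0,1\}^r$. The eigenvalues are
\[
g_S=2^ra_S,\qquad a_S=u^{|S|}(1-u)^{r-|S|},\qquad S\subset[r].
\]
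We use two properties of $G$. First, the product $g_Sg_{S^c}$ equals a constant $k$ independent of $S$. Second, for every function $\xi$ the matrices $\xi(G)$ and $\xi(G')$ have the same constant diagonal, so
\begin{equation}\label{eq:diag}
\tr\big(M^{1/2}\xi(G)M^{1/2}\big)=\tr\big(M^{1/2}\xi(G')M^{1/2}\big)=2^{-r}\sum_S\xi(g_S).
\end{equation}

\subsection{A Rearrangement Inequality}

The classical rearrangement inequality says that the mean of a supermodular function of two random variables with given distributions is smallest when the variables are oppositely ordered. The following lemma is a matrix analog. We denote by $\nabla_1F$ and $\nabla_2F$ the gradients of $F$ in its two arguments with respect to the trace inner product.

\begin{lemma}\label{lem:rearr}
Let $F$ be a continuously differentiable function of two real positive definite matrices, and put $f(a,b)=F(aM,bM)$. Suppose that for all $a,b>0$ and all positive definite $A,A'$ with $bA\ge aA'$,
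\begin{equation}\label{eq:grad}
\nabla_1F(A,A')\le\frac{\partial f}{\partial a}(a,b)\,I,\qquad\nabla_2F(A,A')\ge\frac{\partial f}{\partial b}(a,b)\,I .
\end{equation}
Then the matrices \eqref{eq:A} satisfy $F(A,A')\ge2^{-r}\sum_Sf(g_S,g_{S^c})$.
\end{lemma}
\begin{IEEEproof}
Let $g_-$ and $g_+$ be the smallest and the largest eigenvalue of $G$, so that $g_-g_+=k$. For $g_-\le t\le g_+$ define
\[
A_t=M^{1/2}\max(G,t)M^{1/2},\qquad A'_t=M^{1/2}\min(G',k/t)M^{1/2},
\]
where the maximum and the minimum are applied to the eigenvalues. This path is continuous and piecewise smooth. It starts at $(A,A')$ and ends at $(g_+M,g_-M)$. We have $A_t\ge tM$ and $A'_t\le(k/t)M$, so \eqref{eq:grad} applies to $(A_t,A'_t)$ with $(a,b)=(t,k/t)$.

Let $p(t)=2^{-r}|\{S:g_S<t\}|$. Passing to complements shows that $p(t)$ is also the proportion of sets with $g_S>k/t$. Suppose that $t$ is not an eigenvalue of $G$. By \eqref{eq:diag}, the derivative of $A_t$ is positive semidefinite with trace $p(t)$, and the derivative of $A'_t$ is negative semidefinite with trace $-kp(t)/t^2$. Writing $\zeta(t)=f(t,k/t)$, we obtain from \eqref{eq:grad}
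\[
\frac d{dt}F(A_t,A'_t)\le p(t)\Big(\frac{\partial f}{\partial a}(t,k/t)-\frac k{t^2}\frac{\partial f}{\partial b}(t,k/t)\Big)=p(t)\zeta'(t).
\]
Integration over $[g_-,g_+]$ gives
\[
\zeta(g_+)-F(A,A')\le2^{-r}\sum_S\big(\zeta(g_+)-\zeta(g_S)\big).
\]
Since $\zeta(g_S)=f(g_S,g_{S^c})$, this is the claim.
\end{IEEEproof}

To verify \eqref{eq:grad} for $F_1$ we need to compare the solutions of two Lyapunov equations. For a positive definite matrix $X$, let $\Lambda_X(E)$ be the solution $N$ of $XN+NX=E$.

\begin{lemma}\label{lem:lyap}
Let $X,Z$ be positive definite with $Z\le X\le\lambda Z$, and let $E=X-Z$. Then
\[
\lambda^{-2}\Lambda_Z(E)\le\Lambda_X(E)\le\Lambda_Z(E).
\]
\end{lemma}
\begin{IEEEproof}
A computation in an eigenbasis of $X$ shows that
\[
\Lambda_X(E)=\frac1{2\pi}\int_{-\infty}^\infty(X+is)^{-1}E(X-is)^{-1}\,ds,
\]
and the same formula holds for $Z$. Put $L=E^{1/2}$, $N_s=(Z+is)^{-1}L$, and $C_s=I+LN_s$.

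The Hermitian part of $C_s$ is at least $I$, so the singular values of $C_s$ are at least $1$. Since $\|Z(Z+is)^{-1}\|\le1$, we also have
\[
\|C_s\|\le1+\|LZ^{-1/2}\|^2=1+\|Z^{-1/2}EZ^{-1/2}\|\le\lambda .
\]
From $(X+is)N_s=LC_s$ we get $(X+is)^{-1}L=N_sC_s^{-1}$. The integrand for $X$ is therefore $N_s(C_s^*C_s)^{-1}N_s^*$, which lies between $\lambda^{-2}N_sN_s^*$ and $N_sN_s^*$. The integrand for $Z$ is $N_sN_s^*$.
\end{IEEEproof}

\subsection{Proof of Proposition~\ref{prop:parity}}

We check \eqref{eq:grad} for $F_2$ and then for $F_1$. Let $bA\ge aA'$, and put $\gamma=(1-u)a+ub$ and $\gamma'=ua+(1-u)b$. Recall that the logarithm and the square root are operator monotone.

\subsubsection{The Entropy}
For $F_2$ we have $f(a,b)=\gamma\log\gamma-(1-u)a\log a-ub\log b$. The assumption $bA\ge aA'$ gives $(\gamma/b)A'\le\Gamma\le(\gamma/a)A$. Hence
\begin{align*}
\nabla_1F_2&=(1-u)(\log\Gamma-\log A)\le(1-u)\log(\gamma/a)\,I,\\
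\nabla_2F_2&=u(\log\Gamma-\log A')\ge u\log(\gamma/b)\,I,
\end{align*}
which is \eqref{eq:grad}. The function $f$ is homogeneous of degree one, and at $(a,b)=(a_S,a_{S^c})$ we have $\gamma=P_{|S|}$ and $\gamma'=P_{|S|+1}$. So Lemma~\ref{lem:rearr} and \eqref{eq:F2} yield
\[
H(B_0|B_T)\le-\sum_Sf(a_S,a_{S^c})=w\Phi_r(u)-rh(u).
\]

\subsubsection{The Bit Error Rate}
For $F_1$ we have $f(a,b)=\sqrt{\gamma\gamma'}$. Put $\theta=\gamma/\gamma'$ and $K=(1-u)/u$. Then $1/K<\theta<K$, and
\[
\frac{\partial f}{\partial a}=\frac{1-u}{2\sqrt\theta}+\frac{u\sqrt\theta}2,\qquad
\frac{\partial f}{\partial b}=\frac u{2\sqrt\theta}+\frac{(1-u)\sqrt\theta}2 .
\]
A direct calculation gives
\[
\Gamma-\theta\Gamma'=\frac{1-2u}{\gamma'}(bA-aA')\ge0,\qquad K\Gamma'-\Gamma=\frac{1-2u}uA'\ge0 .
\]
Therefore $X=\sqrt\Gamma$ and $Z=\sqrt{\theta\Gamma'}$ satisfy $Z\le X\le\sqrt{K/\theta}\,Z$. Put $E=X-Z$, $N_X=\Lambda_X(E)$, and $N_Z=\Lambda_Z(E)$. The matrices $N_X$ and $N_Z$ are positive semidefinite by the integral formula above. Lemma~\ref{lem:lyap} and the inequality $K\theta>1$ give
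\begin{equation}\label{eq:NN}
\theta N_Z\le KN_X,\qquad N_X\le K\theta N_Z .
\end{equation}

The differential of $\sqrt\Gamma$ is $\Lambda_X(d\Gamma)$, and $\Lambda_X$ is self-adjoint for the trace inner product. So the gradients of $\tr(\sqrt\Gamma\sqrt{\Gamma'})$ with respect to $\Gamma$ and $\Gamma'$ are, respectively,
\[
\frac1{\sqrt\theta}\Lambda_X(Z)=\frac1{\sqrt\theta}\Big(\frac I2-N_X\Big),\qquad
\sqrt\theta\,\Lambda_Z(X)=\sqrt\theta\Big(\frac I2+N_Z\Big).
\]
By \eqref{eq:Gamma} and the chain rule,
\[
\nabla_1F_1=\frac{\partial f}{\partial a}I-\frac u{\sqrt\theta}(KN_X-\theta N_Z),\qquad
\nabla_2F_1=\frac{\partial f}{\partial b}I+\frac u{\sqrt\theta}(K\theta N_Z-N_X).
\]
Now \eqref{eq:grad} follows from \eqref{eq:NN}. Lemma~\ref{lem:rearr} and \eqref{eq:F1} yield
\[
1-2e(U_0|B_0B_T)\ge\sum_S\sqrt{P_{|S|}P_{|S|+1}}=1-2\delta_r(u).
\]

\subsubsection{The Case of Equality}
In the parity ensemble, $M=2^{-r}I$ and $D$ exchanges the characters indexed by $S$ and $S^c$. So $A$ and $A'$ are simultaneously diagonal, with eigenvalues $a_S$ and $a_{S^c}$, and both bounds are attained. This proves Proposition~\ref{prop:parity}, and with it Theorem~\ref{thm:main}.\hfill$\blacksquare$

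\section{A Bassalygo--Elias Bound for LRC Codes}\label{sec:BE}

For disjoint parity checks, one finds a ball with many codewords by choosing its center at random among the words that satisfy the checks. For nonlinear codes we use a distribution of centers that acts like this one after noise is added. As in \cite{WZL,Roth}, the coordinates where repair groups meet are held fixed.

\begin{lemma}\label{lem:ball}
Let $0<\omega\le1/2$. For every code $\cC\subset\{0,1\}^n$ with locality $r$, some ball of radius $\omega n+O(\sqrt n)$ contains at least $|\cC|2^{-nE(r,\omega)-O(\sqrt n)}$ codewords. If the groups are disjoint, $E(r,\omega)$ can be replaced by $R_0(r,\omega)$. The constants depend only on $r$ and $\omega$.
\end{lemma}
\begin{IEEEproof}
Choose coordinates $i_1,\dots,i_\ell$ in turn, each outside the repair groups of the earlier ones, until these groups cover $[n]$. Let $S$ be the set of coordinates covered more than once, and put $L_j=\cR_{i_j}\setminus S$ and $t_j=|L_j|$. We have $n=|S|+\sum_jt_j$ and $2|S|\le\sum_j(w-t_j)$. Hence
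\begin{equation}\label{eq:count}
\sum_j(w+t_j)\ge2n .
\end{equation}

Let $0<p\le1/2$. For $x\in\cC$, let $N_p(y|x)$ be the law of the word $y$ obtained from $x$ by flipping each coordinate outside $S$ independently with probability $p$. Define
\[
\psi_j(y)=(-1)^{y_{i_j}}\,\E_z(-1)^{|z|+\phi_{i_j}((y+z)_{T_{i_j}})} .
\]
Here $z$ has independent Bernoulli$(p)$ entries on $L_j\setminus\{i_j\}$ and is zero elsewhere, and $|z|$ is its weight. The function $\psi_j$ takes values in $[-1,1]$, depends only on $y_{\cR_{i_j}}$, and changes sign when $y_{i_j}$ is flipped. We claim that
\begin{equation}\label{eq:psi}
\sum_yN_p(y|x)\psi_j(y)=(1-2p)^{t_j}\qquad\text{for all }x\in\cC .
\end{equation}
Indeed, let $m\in L_j\setminus\{i_j\}$ and count outcomes with the sign $(-1)^{z_m}$. The event $y_m+z_m=x_m$ has total weight $(1-p)^2-p^2=1-2p$, and its complement has total weight $0$. So $\phi_{i_j}$ is evaluated only at $x_{T_{i_j}}$, where it equals $x_{i_j}$. The coordinate $i_j$ contributes $(-1)^{x_{i_j}}$, multiplied by $1-2p$ if $i_j\in L_j$. This proves \eqref{eq:psi}.

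Now put
\[
Q_p(y)=2^{-n}\prod_j(1+\psi_j(y)),\qquad
\nu_{p,x}(y)=N_p(y|x)\prod_j\frac{1+\psi_j(y)}{1+(1-2p)^{t_j}} .
\]
Summing over $y_{i_\ell},y_{i_{\ell-1}},\dots,y_{i_1}$ in this order shows that $Q_p$ is a probability distribution. By \eqref{eq:psi}, so is $\nu_{p,x}$. Under $\nu_{p,x}$ we have $y_S=x_S$, and the blocks $y_{L_j}$ are independent. On the support of $\nu_{p,x}$,
\begin{align}
\log\frac{\nu_{p,x}(y)}{Q_p(y)}&=n+d(x,y)\log\frac p{1-p}+\sum_j\Big[t_j\log(1-p)-\log\big(1+(1-2p)^{t_j}\big)\Big]\notag\\
&\le nE(r,\omega)+(d(x,y)-\omega n)\log\frac p{1-p}.\label{eq:ratio}
\end{align}
To see the inequality, note that the $j$th bracket is $(w+t_j)/2$ times the last term in the definition of $E_{t_j}$. These terms are nonpositive, so by \eqref{eq:count} the sum is at most $n$ times the largest of them. For disjoint groups all $t_j$ equal $w$, and \eqref{eq:ratio} holds with $R_0(r,\omega)$.

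It remains to choose $p$. Let $m_x(p)$ be the mean of $d(x,y)$ under $\nu_{p,x}$. On each block the density of $\nu_{p,x}$ with respect to $N_p(\cdot|x)$ is at most $2$, so $m_x(p)\le2pn$. Each block contributes to $m_x$ one of finitely many smooth functions on $[0,1/2]$, so $m_x$ is Lipschitz with constant $O(n)$. If $m_x(1/2)\le\omega n$, take $p=1/2$. Otherwise take a multiple $p$ of $1/(2n)$ in $[\omega/2,1/2]$ for which $m_x(p)=\omega n+O(1)$.

The variance of $d(x,y)$ is at most $wn$. So with $\nu_{p,x}$-probability at least $1/2$ we have $|d(x,y)-m_x(p)|\le\sqrt{2wn}$. On this event the last term of \eqref{eq:ratio} is $0$ in the first case and $O(\sqrt n)$ in the second. Let $Q$ be the average of $Q_p$ over the $n$ multiples of $1/(2n)$ in $(0,1/2]$. We conclude that for every $x\in\cC$,
\[
Q\big\{y:d(x,y)\le\omega n+O(\sqrt n)\big\}\ge2^{-nE(r,\omega)-O(\sqrt n)} .
\]
Summing over $x\in\cC$ and choosing the best center $y$ finishes the proof.
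\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:BE}]
Take the ball given by Lemma~\ref{lem:ball}, and keep the codewords at the most frequent distance $d_0$ from its center. If $d_0<\omega n$, flip the coordinates of the center independently, with a probability chosen so that the expected distance to these codewords becomes $\omega n$. By Chebyshev's inequality, for some outcome at least half of them lie at distance $\omega n+O(\sqrt n)$ from the new center. Translating the center to the origin preserves locality and distance, and \eqref{eq:BE} follows. The same argument gives the claim for disjoint groups.

Finally, $2(1-p)^t\le1+(1-2p)^t$ by convexity, so $E_t(\omega)\le1-\frac2{w+t}$. For $t<w$ this is at most $\frac{2r-1}{2r+1}$, which proves the remaining claim.
\end{IEEEproof}

\begin{thebibliography}{20}

\bibitem{Gop}
P.~Gopalan, C.~Huang, H.~Simitci, and S.~Yekhanin, ``On the locality of codeword symbols,'' \emph{IEEE Trans. Inform. Theory}, vol.~58, no.~11, pp.~6925--6934, 2012.

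\bibitem{ABHMT}
A.~Agarwal, A.~Barg, S.~Hu, A.~Mazumdar, and I.~Tamo, ``Combinatorial alphabet-dependent bounds for locally recoverable codes,'' \emph{IEEE Trans. Inform. Theory}, vol.~64, 2018, arXiv:1702.02685.

\bibitem{CM}
V.~Cadambe and A.~Mazumdar, ``Bounds on the size of locally recoverable codes,'' \emph{IEEE Trans. Inform. Theory}, vol.~61, no.~11, pp.~5787--5794, 2015.

\bibitem{TBF}
I.~Tamo, A.~Barg, and A.~Frolov, ``Bounds on the parameters of locally recoverable codes,'' \emph{IEEE Trans. Inform. Theory}, vol.~62, no.~6, pp.~3070--3083, 2016.

\bibitem{FT}
J.~Friedman and J.-P.~Tillich, ``Generalized Alon--Boppana theorems and error-correcting codes,'' \emph{SIAM J. Discrete Math.}, vol.~19, no.~3, pp.~700--718, 2005.

\bibitem{IS}
E.~Iceland and A.~Samorodnitsky, ``On coset leader graphs of LDPC codes,'' \emph{IEEE Trans. Inform. Theory}, vol.~61, no.~8, pp.~4158--4163, 2015.

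\bibitem{SY}
C.~Shangguan and Y.~Yang, ``Improved rate-versus-distance upper bounds for LDPC codes,'' 2026, arXiv:2605.01213.

\bibitem{WZL}
A.~Wang, Z.~Zhang, and D.~Lin, ``Bounds and constructions for linear locally repairable codes over binary fields,'' 2017, arXiv:1701.05989.

\bibitem{Roth}
R.~M.~Roth, ``Asymptotic bounds on the rate of locally repairable codes,'' \emph{IEEE Trans. Inform. Theory}, vol.~68, 2022, arXiv:2010.14492.

\bibitem{LWX}
S.~Li, H.~Wei, and M.~Xiong, ``Moment-based linear programming bounds for locally recoverable codes,'' 2026, arXiv:2608.05758.

\bibitem{MRRW}
R.~McEliece, E.~Rodemich, H.~Rumsey, and L.~Welch, ``New upper bounds on the rate of a code via the Delsarte--MacWilliams inequalities,'' \emph{IEEE Trans. Inform. Theory}, vol.~23, no.~2, pp.~157--166, 1977.

\bibitem{OpenAI}
OpenAI, \emph{Ten Advances in Mathematics and Theoretical Computer Science}, Chapter~2, 2026.

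\bibitem{AG}
O.~Alrabiah and V.~Guruswami, ``Binary code rate bounds via classical--quantum channels,'' 2026, arXiv:2608.09347.

\bibitem{Salmon}
A.~Salmon, ``The rate of the Delsarte bound for binary codes and spheres,'' 2026, arXiv:2610.21263.

\bibitem{LR}
E.~H.~Lieb and M.~B.~Ruskai, ``Proof of the strong subadditivity of quantum-mechanical entropy,'' \emph{J. Math. Phys.}, vol.~14, pp.~1938--1941, 1973.

\bibitem{Petz}
D.~Petz, ``Monotone metrics on matrix spaces,'' \emph{Linear Algebra Appl.}, vol.~244, pp.~81--96, 1996.

\bibitem{Lieb}
E.~H.~Lieb, ``Convex trace functions and the Wigner--Yanase--Dyson conjecture,'' \emph{Adv. Math.}, vol.~11, pp.~267--288, 1973.

\bibitem{BDR}
S.~Beigi, N.~Datta, and C.~Rouz\'e, ``Quantum reverse hypercontractivity: its tensorization and application to strong converses,'' \emph{Commun. Math. Phys.}, vol.~376, 2020, arXiv:1804.10100.

\bibitem{Rad}
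J.~Radhakrishnan, ``An entropy proof of Bregman's theorem,'' \emph{J. Combin. Theory Ser.~A}, vol.~77, pp.~161--164, 1997.

\bibitem{Maz}
A.~Mazumdar, ``Capacity of locally recoverable codes,'' 2018, arXiv:1808.10262.

\end{thebibliography}
\end{document}
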